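\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bbz}{{\mathbb Z}}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\ex}{{\rm e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\bfA}{{\mathbf A}}
\newcommand{\bfB}{{\mathbf B}}
\newcommand{\bfD}{{\mathbf D}}
\newcommand{\bfI}{{\mathbf I}}
\newcommand{\bfS}{{\mathbf S}}
\newcommand{\bfT}{{\mathbf T}}
\newcommand{\bfU}{{\mathbf U}}
\newcommand{\bfX}{{\mathbf X}}
\newcommand{\hS}{\widehat{\mathbf S}}
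\newcommand{\cA}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\far}{\operatorname{far}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\stp}{\stackrel{\P}{\rightarrow}}
\newcommand{\std}{\stackrel{d}{\rightarrow}}

\begin{document}
\title[Heavy-tailed stochastic volatility in arbitrary dimension]{The eigenstructure of the sample covariance matrix of a heavy-tailed log-linear stochastic volatility model in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sample covariance matrix of $n$ observations from a $p$-dimensional stochastic volatility model with linear log-volatility and tail index $\alpha\in(0,4)$. The heavy tails may come from the volatility, from the noise, or from both. For fixed or growing $p\le n$, we approximate the centered and normalized matrix in spectral norm by an explicit $\alpha/2$-stable band matrix. No mixing, symmetry or convolution equivalence is assumed. For $\alpha\ge2$ and small $p$ we need a condition on the left tail of the log-volatility, whose exponent is sharp. We obtain the limit laws of the leading eigenvalues and eigenvectors; if $p\to\infty$, the largest eigenvalue is asymptotically Fr\'echet. When the volatility dominates the tail, Jan\ss en, Mikosch, Rezapour and Xie proved convergence for fixed $p$ under either of two conditions on its innovations. We show that, outside a degenerate case, the normalized eigenvalues converge only under these two conditions, and we describe the subsequential limits when both fail.
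\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
If the entries of a data matrix are iid and regularly varying with index $\alpha<4$, the largest eigenvalues of the sample covariance matrix are created by a few extreme observations. This was discovered by Soshnikov \cite{Sos} for Wigner matrices and developed by Auffinger et al.\ \cite{ABP}. Heiny and Mikosch \cite{HM17} treated general growth rates of the dimension by comparing the matrix with its diagonal. The leading eigenvectors are then close to coordinate vectors. Financial returns often behave differently, since one burst of volatility can affect several assets.

Jan\ss en, Mikosch, Rezapour and Xie \cite{JMRX} analyzed this effect for the model $X_{it}=\sigma_{it}Z_{it}$ in fixed dimension $p$. If the noise $Z$ has the heavier tail (their Case (1)), the limit matrix is diagonal. In their Case (2), $\log\sigma_{it}$ is a linear field with innovations $\eta$, and the heavier tail is that of $\ex^\eta$. Their main results for this case are Theorems 4.6 and 4.10 and Corollary 4.11 (we use the numbering of the arXiv version). They give a stable limit which is diagonal if $\E[\ex^{\alpha\eta}]=\infty$, and which may have further non-zero diagonals if $\eta$ is convolution equivalent. Other laws of $\eta$ are excluded, as are $\alpha=2$ and the case of comparable tails of $\sigma$ and $Z$. The volatility has to be strongly mixing at a certain rate. Each product $X_{it}X_{jt}$, $i\ne j$, must have tail index below $2$, and $Z$ must be symmetric unless these indices are below $1$. Growing dimension, and the calculation of the limit laws of eigenvalues and eigenvectors in the non-diagonal case, are left open.

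Two later papers come closest to these questions. Heiny and Mikosch \cite{HM19} let $p$ grow like a power of $n$ in Case (1); see also Davis and Pfaffel \cite{DP} for independent rows. Their volatility need not be log-linear, but it has all moments, and for the Poisson limit it is bounded and mixing. Basrak et al.\ \cite{BCHJ} prove a Poisson cluster limit for jointly regularly varying fields with finite dependence range when $p/n$ has a positive finite limit. For the present model this requires a finite moving average whose joint regular variation is already known.

\subsection{Aims, main results and structure}
Our aim is a single limit theory for the log-linear model which covers all dimensions and all $\alpha\in(0,4)$. The assumptions are given in Section~\ref{sec:model}. In Section~\ref{sec:band} we show that only finitely many diagonals of the sample covariance matrix matter (Theorem~\ref{thm:band}). This extends the band approximation of \cite[Theorem 4.10]{JMRX} to every $p\le n$, assuming only marginal regular variation and, for $\alpha\ge2$, centered noise.

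Section~\ref{sec:tail} describes the clusters of extremes. The two conditions of \cite{JMRX} correspond to two mechanisms: among the innovations which carry the maximal coefficient, either one is large or all are large. For related results on moving averages see Rootz\'en \cite{Roo} and Davis and Resnick \cite{DR}. In general one has to allow for any number of large innovations, and we compute the weight of each number by inclusion and exclusion.

The main result is Theorem~\ref{thm:main} in Section~\ref{sec:stable}. It couples the normalized sample covariance matrix with a stable band matrix, given by a Poisson series, so that the difference vanishes in spectral norm. Its only hypothesis beyond regular variation and centering is condition (A3) below. We show that (A3) follows from the assumptions made in \cite{JMRX} for Case (2), and that its exponent cannot be lowered.

In Section~\ref{sec:appl} we derive the limit laws of eigenvalues and eigenvectors for fixed and for growing $p$. Theorem~\ref{thm:iff} shows that the two conditions of \cite{JMRX} characterize convergence along the full sequence in Case (2), except in a degenerate situation. For growing $p$ this characterization is proved only for $\alpha\neq2$. Appendix~\ref{app:A} lists the inequalities we use, and Appendix~\ref{app:B} treats products of regularly varying variables.

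\section{The model}\label{sec:model}

\subsection{Assumptions}
A \emph{site} is a point $s=(i,t)\in\bbz^2$, with row index $i$ and time index $t$. Distances between sites refer to the max-norm. Let
\begin{equation}\label{eq:model}
X_s=\sigma_sZ_s\,,\qquad \sigma_s=\exp\Big(\sum_{v\in\bbz^2}\psi_{s-v}\,\eta_v\Big)\,,
\end{equation}
where $(Z_s)$ and $(\eta_v)$ are independent iid fields and the series converges absolutely a.s. As in \cite{JMRX}, the coefficients are non-negative and summable with maximum $1$. Generic elements are written without index. Put
\[
\Lambda=\{u:\psi_u=1\},\qquad m=|\Lambda|,\qquad \Delta=\{h\in\bbz:(h,0)\in\Lambda-\Lambda\},
\]
and $Y_v=\ex^{\eta_v}$, $Y_A=\prod_{v\in A}Y_v$. The data matrix is $\bfX=(X_{it})_{1\le i\le p,\,1\le t\le n}$, and $\bfS=(S_{ij})=\bfX\bfX'$ has eigenvalues $\la_{(1)}\ge\dots\ge\la_{(p)}$. Throughout, $p=p_n\in\{1,\dots,n\}$ and $n\to\infty$, possibly along a subsequence. We use the following conditions.
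\begin{itemize}
\item[(A1)] $|X|$ is regularly varying with index $\alpha\in(0,4)$, that is, $\ov F(x)=\P(|X|>x)$ is $x^{-\alpha}$ times a slowly varying function. If $\alpha\ge2$ then $\E[Z]=0$.
\item[(A2)] $Y$ is regularly varying with index $\alpha$, or $\E[Y^\beta]<\infty$ for some $\beta>\alpha$.
\item[(A3)] For some $\gamma\in(\alpha/2,2]$, either $p\ge n^{\gamma-1}$ for large $n$, or
\begin{equation}\label{eq:left}
\sum_{k\in\bbz}\E[D_k^\gamma]<\infty\,,\qquad\text{where } D_k=\sum_{l\in\bbz}\min(1,\psi_{kl}\,\eta_-)\,.
\end{equation}
\end{itemize}

\begin{remark}
By Lemma~\ref{lem:quoted}(1),(2) and \eqref{eq:jensen} below, $|X|$ is regularly varying with index $\alpha$ if one of $Y$ and $|Z|$ is, and the other either is too or has a moment of order greater than $\alpha$. So we cover Case (2) of \cite{JMRX}, Case (1) for the volatility \eqref{eq:model}, and the case of comparable tails.

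Condition (A3) is void for $\alpha<2$ and for $p\asymp n$. It also holds if $\psi$ has finite support, or if $\eta_-$ has a moment of order greater than $\alpha/2$.
\end{remark}

\begin{remark}
For eigenvalues the restriction $p\le n$ is no loss. The matrices $\bfX\bfX'$ and $\bfX'\bfX$ have the same positive eigenvalues, and $\bfX'$ is again of the form \eqref{eq:model}. For $p>n$ one exchanges the roles of rows and time, also in (A3).
\end{remark}

\subsection{Moment and tail bounds}
Let $N=np$ and choose $a=a_N$ with $N\ov F(a)\to1$. Thus $a=N^{1/\alpha+o(1)}$ and $p\le N^{1/2}\le n$. The letter $c$ denotes positive constants which do not depend on $n$, $p$ or the truncation level $\vep\in(0,1)$. Potter's bounds \cite{BGT} give, for each $\beta>\alpha$ and large $N$,
\begin{equation}\label{eq:potter}
N\ov F(a/y)\le c\max(y^{\alpha/2},y^\beta)\,,\qquad y>0\,.
\end{equation}
(For bounded $a/y$ use $N\le ca^\beta$.) If $W\ge0$ and $\P(W>x^2)\le c\ov F(x)$, Karamata's theorem yields
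\begin{equation}\label{eq:karamata}
\limsup_{n\to\infty}N\,\E[(a^{-2}W\wedge\vep)^\gamma]\le c\,\vep^{\gamma-\alpha/2}\,,\qquad\gamma>\alpha/2\,.
\end{equation}
Let $\ov F_j$ be the tail of a product of $j$ independent copies of $Y$. Write $V_s=(X_s,\sigma_s)$ and
\[
|V_s|=\sigma_s(1\vee|Z_s|)\le\ov V_s:=(1\vee|Z_s|)\exp\Big(\sum_v\psi_{s-v}(\eta_v)_+\Big)\,.
\]
A set of sites is \emph{$R$-separated} if its points have mutual distances greater than $R$.

\begin{lemma}\label{lem:mom}
Assume {\rm(A1)}.
\begin{enumerate}
\item $\P(|V_0|>x)+\ov F_j(x)\le c\ov F(x)$ for $x>0$ and $1\le j\le m$. Moreover, $Y$ and $Z$ have all moments of order below $\alpha$.
\item For $0<\beta<\alpha$ and $q\ge1$ there are $R,c$ such that $\E[\prod_{s\in I}\ov V_s^{\,\beta}]\le c$ for all $R$-separated $I$ with $|I|\le q$.
\item Let $s\ne s'$ and $B=(s-\Lambda)\cap(s'-\Lambda)$. Then $|B|<m$ and $|V_s||V_{s'}|=(Y_BU)^2$, where $U\ge0$ is a function of $Z_s,Z_{s'}$ and $(\eta_v)_{v\notin B}$, and $\E[U^\beta]<\infty$ for some $\beta>\alpha$.
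\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $|X|=WW'$ with independent non-negative factors, then $\P(W>x)\P(W'>b)\le\ov F(bx)$, and $\P(W'>b)>0$ for some $b>0$. Take for $W$ the variables $\sigma_0$, $|Z_0|$ and $Y_A$, $A\subset-\Lambda$.

(2) If $0\le t_v\le\vartheta<\alpha$ for all $v$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E\Big[\exp\Big(\sum_vt_v(\eta_v)_+\Big)\Big]\le\big(\E[\ex^{\vartheta\eta_+}]\big)^{\sum_vt_v/\vartheta}\,.
\end{equation}
Choose $\zeta\in(0,1)$ with $\vartheta=\beta(1+q\zeta)<\alpha$, and let $R$ be the diameter of $\{u:\psi_u>\zeta\}$. For each $v$, at most one $s\in I$ has $\psi_{s-v}>\zeta$. So \eqref{eq:jensen} applies to $t_v=\beta\sum_{s\in I}\psi_{s-v}$.

(3) A non-empty finite set differs from its non-trivial translates, so $|B|<m$. The coefficients $(\psi_{s-v}+\psi_{s'-v})/2$, $v\notin B$, are summable and smaller than $1$. Hence their supremum is smaller than $1$. Now use \eqref{eq:jensen} and the fact that $\E[|Z|^{\beta/2}]<\infty$ for $\beta<2\alpha$.
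\end{proof}

Since $B=\emptyset$ unless $s-s'\in\Lambda-\Lambda$, part (3) and Markov's inequality give
\begin{equation}\label{eq:pair}
N\,\P(|V_s|\wedge|V_{s'}|>\delta a)\to0\,,\qquad\delta>0\,,\quad s-s'\notin\Lambda-\Lambda\,.
\end{equation}

\section{Approximation by a band matrix}\label{sec:band}
We write $\|\cdot\|_2$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm. We shall often use that the spectral norm of a matrix with $k$ non-zero diagonals is at most $k$ times its largest absolute entry. Let $\bfS^\Delta=(S_{ij}\1(i-j\in\Delta))$.

\begin{theorem}\label{thm:band}
Under {\rm(A1)}, $a^{-2}\|\bfS-\bfS^\Delta\|_2\stp0$ for every sequence $p\le n$.
\end{theorem}

\begin{proof}
Write $\E_\sigma$ for the conditional expectation given $(\eta_v)$.

(1) \emph{Single diagonals.} Fix $h\notin\Delta$. By Lemma~\ref{lem:mom}(3), $\E[|X_{it}X_{i+h,t}|^\gamma]<\infty$ for some $\gamma\in(\alpha/2,2]$, and we take $\gamma\le1$ if $\alpha<2$. Applying \eqref{eq:vbe} under $\E_\sigma$, we get
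\[
\E\big[\max_i|S_{i,i+h}|^\gamma\big]\le cN=o(a^{2\gamma})\,.
\]
It remains to find $R\ge\max\Delta$ with $a^{-2}\|\far(\bfS)\|_2\stp0$, where $\far(\bfA)=(A_{ij}\1(|i-j|>R))$. In each case below we choose some $\beta<\alpha$ and then take $R$ from Lemma~\ref{lem:mom}(2) with $q=2$. Note that $np^2\le N^{3/2}$.

(2) \emph{The case $\alpha<2$.} Let $\beta\in(3\alpha/4,\alpha)$. Split $\bfX=\bfX_\le+\bfX_>$ according to whether $|X_s|\le\vep a$ or not. Then
\[
\P\big(\far(\bfX_>\bfX_>')\ne0\big)\le c\,np^2(\vep a)^{-2\beta}\to0\,.
\]
Outside this event $\|\far(\bfS)\|_F\le2\|\bfX\|_F\|\bfX_\le\|_F$. We have $\max_s|X_s|=O_\P(a)$, so Karamata's theorem gives $\|\bfX\|_F=O_\P(a)$. By \eqref{eq:karamata}, $\limsup a^{-2}\E[\|\bfX_\le\|_F^2]\le c\vep^{1-\alpha/2}$. Let $\vep\downarrow0$.

(3) \emph{The case $\alpha=2$.} For $\beta\in(3/2,2)$, inequality \eqref{eq:vbe} gives
\[
\E[\|\far(\bfS)\|_F^\beta]\le\sum_{|i-j|>R}\E[|S_{ij}|^\beta]\le c\,np^2=o(a^{2\beta})\,.
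\]

(4) \emph{The case $\alpha>2$: large entries.} Put $b_0=\min(a,a^2/\sqrt n)$. Then
\[
np^2b_0^{2-\alpha}a^{-4}\le N^{o(1)}\big(pa^{-2}+n^{\alpha/2-2}\big)\le N^{o(1)}\big(N^{1/2-2/\alpha}+N^{\alpha/4-1}\big)\,.
\]
Both exponents are negative. Hence we can fix $\beta\in(2,\alpha)$ and $\zeta>0$ such that $b=N^{-\zeta}b_0$ satisfies $np^2b^{2-\beta}=o(a^4)$. Define $p\times n$ matrices $\bfT$ and $\bfU$ by
\[
T_s=X_s\1(|X_s|\le b)-\E_\sigma[X_s\1(|X_s|\le b)]\,,\qquad U_s=X_s-T_s\,.
\]
Given $(\eta_v)$, the pairs $(T_s,U_s)$ are independent and centered, with $\E_\sigma[T_s^2]\le\E_\sigma[X_s^2]$ and $\E_\sigma[U_s^2]\le b^{2-\beta}\E_\sigma[|X_s|^\beta]$. Since $\bfS-\bfT\bfT'=\bfU\bfX'+\bfT\bfU'$,
\[
\E[\|\far(\bfS-\bfT\bfT')\|_F^2]\le4b^{2-\beta}\sum_{|i-j|>R}\sum_{t=1}^n\E[|X_{it}|^\beta X_{jt}^2]\le c\,np^2b^{2-\beta}=o(a^4)\,.
\]

(5) \emph{The case $\alpha>2$: small entries.} We claim that for each integer $q\ge1$ and all finite sets $I$ of sites,
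\begin{equation}\label{eq:highmom}
\E\Big[\Big(\sum_{s\in I}T_s^2\Big)^q\Big]\le c_q(|I|+b^2)^q\,.
\end{equation}
By Jensen's inequality we may replace $T_s^2$ by $X_s^2\1(|X_s|\le b)$. Split $I$ into a bounded number of $R'$-separated sets, where $R'$ comes from Lemma~\ref{lem:mom}(2) with exponent $2$ and this $q$. Expand the $q$th power on each of them. There are at most $c|I|^k$ terms with $k$ distinct sites, and each has expectation at most $cb^{2(q-k)}$. This proves \eqref{eq:highmom}.

The columns $\bfT_t$ of $\bfT$ are conditionally independent, and $\bfD=\E_\sigma[\bfT\bfT']$ is diagonal. Applying \eqref{eq:highmom} to columns and to rows gives
\[
\E\big[\max_t\|\bfT_t\|_2^2\big]\le cN^{1/q}(p+b^2)\,,\qquad\E[\|\bfD\|_2]\le cN^{1/q}(n+b^2)\,.
\]
We now use Rudelson's argument \cite{Rud}. Let $x=\E[\|\bfT\bfT'-\bfD\|_2]$. Conditional symmetrization, \eqref{eq:rudelson} and the Cauchy--Schwarz inequality show that
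\[
x^2\le\kappa\,(x+\E[\|\bfD\|_2])\,,\qquad\text{where }\kappa=c\log(2p)\,\E\big[\max_t\|\bfT_t\|_2^2\big]\,.
\]
Since $p\le n$, it follows that
\[
x\le\kappa+(\kappa\,\E[\|\bfD\|_2])^{1/2}\le cN^{1/q}\log(2N)\big(\sqrt N+b\sqrt n+b^2\big)\,.
\]
The last factor is at most $a^2(N^{1/2-2/\alpha+o(1)}+2N^{-\zeta})$, so $x=o(a^2)$ if $q$ is large. Finally,
$\|\far(\bfT\bfT')\|_2=\|\far(\bfT\bfT'-\bfD)\|_2\le(2R+2)\|\bfT\bfT'-\bfD\|_2$.
\end{proof}

\section{Joint tail behavior along subsequences}\label{sec:tail}
Assume (A1) and (A2). Put $M=\E[Y^\alpha]$ and $\nu_\alpha(dy)=\alpha y^{-\alpha-1}dy$. The ratios $r_j(x)=\ov F_j(x)/\ov F(x)$ are bounded by Lemma~\ref{lem:mom}(1). We call a sequence of sample sizes \emph{admissible} if the limits
\[
r_j=\lim r_j(a_N)\,,\qquad 1\le j<m\,,
\]
exist along it. Every sequence has an admissible subsequence. Along an admissible sequence, (A2) and Lemma~\ref{lem:quoted}(1) give
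\begin{equation}\label{eq:rj}
N\ov F_j(ay)\to r_jy^{-\alpha}\,,\qquad y>0\,.
\end{equation}

For a non-empty finite $A\subset\bbz^2$ define
\[
C(A)=\{s:A\subset s-\Lambda\}\,,\qquad V^A_s=\1(s\in C(A))\,V_s/Y_A\,,\qquad Q_s^A=\1(s\in C(A))\,X_s/Y_A\,.
\]
Thus $C(A)$ consists of the sites at which all innovations in $A$ have coefficient $1$. The array $V^A$ does not involve $(\eta_v)_{v\in A}$. The sets $A$ with $|C(A)|\ge2$ have fewer than $m$ points and form finitely many translation classes. Let $\cA$ contain one member of each class, chosen so that $0\in C(A)$. We add a type $*$ for isolated extremes: $V_0^*=(1,0)$ and $V_s^*=(0,0)$ for $s\ne0$.

If $\E[|X|^\alpha]<\infty$, then $M<\infty$, and we define the weights
\begin{equation}\label{eq:weights}
g_k=\sum_{j=1}^k\binom kj(-M)^{k-j}r_j\,,\qquad w_A=g_{|A|}\,,\qquad w_*=1-\sum_{A\in\cA}w_A\sum_s\E[|Q_s^A|^\alpha]\,.
\end{equation}
If $\E[|X|^\alpha]=\infty$ and $j<m$, then $|X|$ is the product of $j$ copies of $Y$ and an independent factor with infinite $\alpha$th moment. So $r_j(x)\to0$: by Fatou's lemma if $Y$ is regularly varying, and by Markov's inequality otherwise. In this case we put $g_k=w_A=0$ and $w_*=1$. Types of weight zero are always discarded.

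Fix an integer $\ell\ge1$ which is at least the diameter of $\Lambda$, and let $H=\{s:|s|\le2\ell\}$. Points of $(\bbr\times[0,\infty))^H$ are written $z=(z_s)$, with $z_s=(x_s,\varsigma_s)$. Let $\mu_N=N\,\P(a^{-1}V_H\in\cdot)$ and
\[
\mu^\cA=\sum_{A:\,0\in C(A),\,|C(A)|\ge2}g_{|A|}\int_0^\infty\P(yV_H^A\in\cdot)\,\nu_\alpha(dy)\,.
\]
We write $\mu_N\to\mu$ if the integrals converge for all bounded continuous functions which vanish on $\{|z_0|\le\delta\}$ for some $\delta>0$.

\begin{proposition}\label{prop:tail}
Along an admissible sequence all weights are non-negative. Each subsequence has a further subsequence along which $\mu_N\to\mu^\cA+\mu^*$. Here $\mu^*$ is a measure carried by the arrays whose only non-zero entry is $z_0$, and $\mu^*(|x_0|>y)=w_*y^{-\alpha}$ for $y>0$.
\end{proposition}

\begin{proof}
The $g_k$ are non-negative by Lemma~\ref{lem:prod}. By Lemma~\ref{lem:mom}(1), Prokhorov's theorem and a diagonal argument, we may assume that $\mu_N\to\mu$ for a measure $\mu$ on $\{z_0\neq0\}$.

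Fix $s\in H\setminus\{0\}$ and a bounded continuous $f$ which vanishes unless $|z_0|\wedge|z_s|>\delta$. We claim that $\int f\,d\mu=\int f\,d\mu^\cA$. Take $B$ and $U$ from Lemma~\ref{lem:mom}(3) for the sites $0$ and $s$. Note that $A\subset B$ if and only if $\{0,s\}\subset C(A)$. If $B=\emptyset$, both integrals vanish by \eqref{eq:pair}.

Otherwise let $\mathcal G$ be generated by $(Z_r)$ and $(\eta_v)_{v\notin B}$. By \eqref{eq:potter},
\[
N\big|\E[f(a^{-1}V_H)\mid\mathcal G]\big|\le cN\ov F_{|B|}(\delta a/U)\le c(1+U^\beta)\,,
\]
which is integrable for some $\beta>\alpha$. So we may pass to the limit conditionally on $\mathcal G$. If $\E[|X|^\alpha]=\infty$, the limit is $0$ by \eqref{eq:rj}, as claimed. If $\E[|X|^\alpha]<\infty$, write
\[
a^{-1}V_r=K_r\,\frac{Y_B}a\prod_{v\in B}Y_v^{\psi_{r-v}-1}\,,\qquad r\in H\,,
\]
with $\mathcal G$-measurable $K_r$. The exponents are non-positive. Hence the right-hand side is a continuous function of $(Y_B/a,(Y_v)_{v\in B})\in(0,\infty)\times(0,\infty]^B$, and its composition with $f$ vanishes when the first coordinate is at most $\delta/U$. We apply Lemma~\ref{lem:prod}. On the component of the limit measure indexed by $A\subset B$, the right-hand side equals $yV_r^A$. This proves the claim.

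It follows that $\mu=\mu^\cA$ on the set where $z_0$ and at least one other entry are non-zero. This set carries $\mu^\cA$, because $0\in C(A)$ implies $C(A)\subset H$, and $\sigma>0$. Let $\mu^*$ be the rest of $\mu$. Since $\mu(|x_0|>y)=y^{-\alpha}$ and $\mu^\cA(|x_0|>y)=(1-w_*)y^{-\alpha}$, we obtain the formula for $\mu^*$. In particular, $w_*\ge0$.
\end{proof}

Let $w=w_*+\sum_{A\in\cA}w_A$. The \emph{cluster} $\Theta=((Q_s,\varsigma_s))_{s\in\bbz^2}$ is obtained by choosing a type $A\in\cA\cup\{*\}$ with probability $w_A/w$ and then sampling $V^A$. It has at most $m$ non-zero entries, all within distance $\ell$ of the origin. By construction,
\begin{equation}\label{eq:norm}
w\sum_s\E[|Q_s|^\alpha]=1\,,\qquad\E\big[\max_s|\Theta_s|^\alpha\big]<\infty\,.
\end{equation}
We regard $Q$ as a matrix. The entries $(QQ')_{ij}$ vanish unless $i-j\in\Delta$.

\begin{example}\label{ex:diag}
If $\E[|X|^\alpha]=\infty$, or $Y$ has a moment of order greater than $\alpha$, or $m=1$, then every sequence is admissible and only the type $*$ occurs.
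\end{example}

\begin{example}\label{ex:conv}
Let $m\ge2$ and let $\eta$ be \emph{convolution equivalent}, which means that $Y$ is regularly varying with index $\alpha$, $M<\infty$ and $\ov F_2\sim2M\ov F_1$. Suppose that $\P(|Z|>x)/\ov F_1(x)\to b\in[0,\infty)$. Lemma~\ref{lem:quoted}(2),(3) give
\[
r_j=jM^{j-1}r_1\,,\qquad1/r_1=\E[|X|^\alpha]\big(m/M+b/\E[|Z|^\alpha]\big)\,.
\]
Hence every sequence is admissible and $g_k=0$ for $k\ge2$. A cluster occupies a translate of $\Lambda$ or a single site, and $w_*=bM/(bM+m\E[|Z|^\alpha])$. In Case (2) of \cite{JMRX} we have $b=0$, while $b>0$ is the case of comparable tails.
\end{example}

\section{Stable limit theory for the sample covariance matrix}\label{sec:stable}

\subsection{The main result}
Let $u_\alpha=0,1,\infty$ for $\alpha<2$, $\alpha=2$, $\alpha>2$, respectively, and put
\[
c_n=n\,\E[X^2\wedge u_\alpha a^2]\,,\qquad\hS=a^{-2}(\bfS-c_n\bfI_p)\,.
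\]
Thus $c_n=0$ for $\alpha<2$ and $c_n=n\E[X^2]$ for $\alpha>2$. For a matrix $\bfA$ indexed by $\bbz\times\bbz$, let $\tau_i\bfA=(A_{k-i,l-i})_{1\le k,l\le p}$. Let $\Pi$ be a Poisson process of points $(i,y,\Theta)$ with intensity
\[
p^{-1}w\cdot(\text{counting measure on }\bbz)\otimes\nu_\alpha\otimes(\text{law of }\Theta)\,.
\]
Define
\begin{equation}\label{eq:Xi}
\Xi_p=\lim_{\delta\downarrow0}\bigg(\sum_{(i,y,\Theta)\in\Pi,\ y>\delta}y^2\tau_i(QQ')-\frac wp\int_\delta^\infty\sum_s\E[y^2Q_s^2\wedge u_\alpha]\,\nu_\alpha(dy)\;\bfI_p\bigg)\,.
\end{equation}
The limit exists in probability by Lemma~\ref{lem:smallXi}. The matrix $\Xi_p$ is infinitely divisible without Gaussian part, and its L\'evy measure is homogeneous of order $-\alpha/2$. So it is $\alpha/2$-stable. For random $p\times p$ matrices let
\[
d(\bfA,\bfB)=\inf\E[1\wedge\|\bfA-\bfB\|_2]\,,
\]
where the infimum runs over all couplings. This is a metric on their laws.

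\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)} and $1\le p\le n$. Along every admissible sequence,
\[
d\big(a_{np}^{-2}(\bfX\bfX'-c_n\bfI_p),\ \Xi_p\big)\to0\,.
\]
\end{theorem}

\begin{remark}
Admissibility only serves to fix the weights \eqref{eq:weights}. Since every sequence has an admissible subsequence, the theorem describes all possible limiting behavior. For fixed $p$ our normalization differs from that of \cite{JMRX} by the factor $p^{2/\alpha}$.
\end{remark}

For the proof we separate small and large values. For a finitely supported array $z=((x_s,\varsigma_s))$ define a symmetric matrix $\Phi_\vep(z)$ by
\begin{equation}\label{eq:Phi}
\Phi_\vep(z)_{ii}=\sum_t(x_{it}^2-\vep)_+\,,\qquad\Phi_\vep(z)_{ij}=\sum_tx_{it}x_{jt}\Big(1-\frac\vep{\varsigma_{it}\varsigma_{jt}}\Big)_+\,,\quad i-j\in\Delta\setminus\{0\}\,.
\end{equation}
All other entries are zero, as are the terms with $\varsigma_{it}\varsigma_{jt}=0$. Each term is continuous in $z$, and it vanishes unless one of its sites has $|z_s|>\sqrt\vep$. Off the diagonal we truncate the volatilities only. This keeps the noise centered and removes the need for symmetry. Put
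\[
\hS^\vep=\tau_0\Phi_\vep\big(a^{-1}V_{[1,p]\times[1,n]}\big)\,,\qquad\Xi_p^\vep=\sum_{(i,y,\Theta)\in\Pi}\tau_i\Phi_\vep(y\Theta)\,,\qquad e_\vep=\int_{u_\alpha}^\vep x^{-\alpha/2}dx\,.
\]
By \eqref{eq:norm}, $\Xi_p^\vep$ has finitely many non-zero summands. Theorem~\ref{thm:main} follows from the triangle inequality and Lemmas~\ref{lem:smallXi}, \ref{lem:smallS} and \ref{lem:large}.

\subsection{Small values}

\begin{lemma}\label{lem:smallXi}
The limit \eqref{eq:Xi} exists in probability, the family $(\|\Xi_p\|_2)_{p\ge1}$ is tight, and
\[
\lim_{\vep\downarrow0}\ \sup_p\ \E\big[1\wedge\|\Xi_p-\Xi_p^\vep-p^{-1}e_\vep\bfI_p\|_2\big]=0\,.
\]
\end{lemma}

\begin{proof}
Subtract $\sum_{y>\delta}\tau_i\Phi_\vep(y\Theta)$ from the expression in \eqref{eq:Xi}. In a given diagonal entry, what remains is a Poisson sum of terms $y^2Q_s^2\wedge\vep$, minus the centering. Each Poisson point contributes at most $m$ terms. By \eqref{eq:norm}, the values $y^2Q_s^2$ which fall into a given row have mean measure $p^{-1}\nu_{\alpha/2}$. So, as $\delta\downarrow0$, the mean of the entry tends to
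\[
p^{-1}\int(x\wedge\vep-x\wedge u_\alpha)\,\nu_{\alpha/2}(dx)=p^{-1}e_\vep\,.
\]
The centered entry converges in $L^2$, with variance at most
\[
mp^{-1}\int(x\wedge\vep)^2\,\nu_{\alpha/2}(dx)=cp^{-1}\vep^{2-\alpha/2}\,.
\]

In a given off-diagonal entry, what remains is a sum of terms $Z_sZ_{s'}(y^2\varsigma_s\varsigma_{s'}\wedge\vep)$. Given the positions, types, sizes $y$ and volatilities of the points, the factors $Z_sZ_{s'}$ are iid. Choose $\gamma\in(\alpha/2,\min(\alpha,2))$, with $\gamma\le1$ if $\alpha<2$. By \eqref{eq:vbe} the sum converges in $L^\gamma$ as $\delta\downarrow0$, and its $\gamma$th absolute moment is at most
\[
cp^{-1}\int\E\big[(y^2\max_s\varsigma_s^2\wedge\vep)^\gamma\big]\,\nu_\alpha(dy)\le cp^{-1}\vep^{\gamma-\alpha/2}\,.
\]
A union bound over the at most $|\Delta|p$ entries in the band proves the approximation. For fixed $\vep$ it also shows that the remainder is tight, uniformly in $p$. The same holds for $\|\Xi_p^\vep\|_2$, since only the points with $1-\ell\le i\le p+\ell$ contribute.
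\end{proof}

\begin{lemma}\label{lem:smallS}
Under {\rm(A1)} and {\rm(A3)},
\[
\lim_{\vep\downarrow0}\ \limsup_{n\to\infty}\ \E\big[1\wedge\|\hS-\hS^\vep-p^{-1}e_\vep\bfI_p\|_2\big]=0\,.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:band} it suffices to bound the largest entry in the band. For $i-j\in\Delta\setminus\{0\}$ the entry is $\sum_tZ_{it}Z_{jt}(a^{-2}\sigma_{it}\sigma_{jt}\wedge\vep)$. Take $\gamma$ as in the previous proof. By \eqref{eq:vbe} and \eqref{eq:karamata}, the sum of the $\gamma$th absolute moments of these entries has upper limit at most $c\vep^{\gamma-\alpha/2}$.

Let $f(x)=(x/a)^2\wedge\vep$ and $G_i=\sum_{t=1}^nf(X_{it})$. The $i$th diagonal entry of $\hS-\hS^\vep$ is $G_i-a^{-2}c_n$, and Karamata's theorem gives
\[
p\,(\E[G_i]-a^{-2}c_n)=\int_{u_\alpha}^\vep N\ov F(a\sqrt x)\,dx\to e_\vep\,.
\]
It remains to show that $\max_i|G_i-\E[G_i]|$ vanishes in probability as $n\to\infty$ and then $\vep\downarrow0$. For $\alpha<2$ this follows from \eqref{eq:karamata} with exponent $1$. Let $\alpha\ge2$, and from now on let $\gamma>1$ be the exponent in (A3).

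(1) \emph{The case $p\ge n^{\gamma-1}$.} Here $n\le N^{1/\gamma}$. Put $2\zeta=2/\alpha-1/\gamma>0$. Choose $\beta<\alpha$ such that, for large $n$,
\[
na^{-(2\wedge\beta)}\le N^{-\zeta}\,,\qquad Na^{-\beta}\le N^{\zeta/2}\,.
\]
Fix an integer $q>\max(2,1/\zeta)$. As in the proof of \eqref{eq:highmom}, split the row into separated sets and expand $p\,\E[G_1^q]$. Use $f(x)\le|x/a|^{2\wedge\beta}$, $f(x)^2\le|x/a|^\beta$ and Lemma~\ref{lem:mom}(2).

The terms with $q$ distinct sites contribute at most $cpN^{-q\zeta}\to0$. Terms with $k$ distinct sites, $2\le k<q$, contain a repeated site. They contribute at most $cNa^{-\beta}N^{-(k-1)\zeta}\to0$. The terms with one site contribute at most $cN\E[f(X)^q]$. Hence $\limsup\E[\max_iG_i^q]\le c\vep^{q-\alpha/2}$, which suffices.

(2) \emph{The case \eqref{eq:left}.} By \eqref{eq:karamata} and a union bound it is enough to prove
\begin{equation}\label{eq:rowbound}
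\E\big[|G_0-\E[G_0]|^\gamma\big]\le c\,n\,\E[f(X)^\gamma]\,.
\end{equation}
We use \eqref{eq:es}. Resampling $Z_{0t}$ changes one summand, so the noise contributes at most the right-hand side of \eqref{eq:rowbound}.

Now replace $\eta_v$ by an independent copy $\eta_v'$. Consider first the summands with $\psi_{(0,t)-v}>1/8$. There are boundedly many for each $v$, and at most $cn$ such pairs $(t,v)$ in all. So they also contribute at most the right-hand side of \eqref{eq:rowbound}.

For any other summand put $u=(0,t)-v$ and write $X_{0t}=K\ex^{\psi_u\eta_v}$, where $K$ is independent of $(\eta_v,\eta_v')$. Since $\ex^{\psi_u\eta}\ge\ex^{-\eta_-}$, we have $\E[f(K)^\gamma]\le c\E[f(X)^\gamma]$ uniformly in $u$. On $(0,\infty)$ the function $f$ is non-decreasing and $f(x)/x^2$ is non-increasing. Therefore
\[
\big|f(K\ex^{\psi_u\eta})-f(K\ex^{\psi_u\eta'})\big|\le f(K)\,\ex^{(\eta_++\eta_+')/4}\,h_u\,,\qquad h_u=\min(1,2\psi_u|\eta-\eta'|)\,.
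\]
Apply Minkowski's inequality conditionally on $(\eta_v,\eta_v')$ and sum over $v$. The total contribution of these summands is at most $c\E[f(X)^\gamma]$ times
\[
\E\Big[\ex^{(\eta_++\eta_+')/2}\sum_{k,l}\Big(\sum_{t=1}^nh_{k,t-l}\Big)^\gamma\Big]\le n\,\E\Big[\ex^{(\eta_++\eta_+')/2}\sum_k\Big(\sum_lh_{kl}\Big)^\gamma\Big]\,.
\]
Let $D_k'$ be defined from $\eta'$ as in \eqref{eq:left}. Then $\sum_lh_{kl}\le2D_k+2D_k'+2(\eta_++\eta_+')\sum_l\psi_{kl}$. The last expectation is finite by \eqref{eq:left}, because $D_k=0$ on $\{\eta>0\}$, $\E[\ex^{\eta_+}]<\infty$, and $\psi$ is summable. This proves \eqref{eq:rowbound}.
\end{proof}

\subsection{Large values}
We represent each cluster by its lexicographically first large site. This anchoring device is used for regularly varying fields in \cite{BP,BCHJ}.

\begin{lemma}\label{lem:large}
Assume {\rm(A1)} and {\rm(A2)}. For each $\vep$, $d(\hS^\vep,\Xi_p^\vep)\to0$ along admissible sequences.
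\end{lemma}

\begin{proof}
We may pass to a subsequence along which $\mu_N\to\mu=\mu^\cA+\mu^*$. Choose $\delta\in(0,\sqrt\vep)$ with $\mu(|z_s|=\delta)=0$ for all $s\in H$. Let $E$ be the set of $z$ such that $|z_0|>\delta$ and $|z_s|\le\delta$ for all $s\in H$ which precede $0$ lexicographically. It is a $\mu$-continuity set of finite measure. Call a site $s$ \emph{large} if $|V_s|>\delta a$, and an \emph{anchor} if $a^{-1}V_{s+H}\in E$. Let $\cI$ be the set of sites in $[1-2\ell,p+2\ell]\times[1,n]$. Then $|\cI|\le cN$.

(1) \emph{Decomposition into clusters.} With probability tending to one, no large site of $\cI$ has another large site at a distance in $(\ell,3\ell]$; this follows from \eqref{eq:pair}. With probability $1-O(1/n)$, there is no large site in the first or last $2\ell$ columns of $\cI$. Assume that both events occur.

A non-zero term of $\hS^\vep$, written out as in \eqref{eq:Phi}, involves a large site $r$ and at most one more site, within distance $\ell$ of $r$. All large sites within distance $3\ell$ of $r$ lie within distance $\ell$ of $r$. The first of them, say $s$, is an anchor, and it is the only anchor with $r\in s+H$. Its window $s+H$ contains both sites of the term. Moreover, windows of anchors in $\cI$ only contain times in $[1,n]$. Hence
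\begin{equation}\label{eq:clusters}
\hS^\vep=\sum_{s=(i,t)\in\cI}\1(a^{-1}V_{s+H}\in E)\ \tau_i\Phi_\vep(a^{-1}V_{s+H})\,.
\end{equation}

(2) \emph{Reduction to finite range.} Let $\wt V$ be the field obtained by deleting the coefficients $\psi_u$ with $|u|>\log N$. Then $V_0=\rho\wt V_0$, where $\rho$ is independent of $\wt V_0$ and $\rho\to1$ a.s. By \eqref{eq:jensen}, $\rho\to1$ in every $L^q$. For large $N$ we have $\P(|\wt V_0|>x)\le2\P(|V_0|>x/2)\le c\ov F(x)$. So \eqref{eq:potter} gives, for each $\zeta>0$,
\begin{equation}\label{eq:finite}
N\,\P(|V_0-\wt V_0|>\zeta a)\le c_\zeta\,\E\big[|\rho-1|^{\alpha/2}+|\rho-1|^{2\alpha}\big]\to0\,.
\end{equation}

Fix $\kappa>0$. Partition $E$ into $\mu$-continuity sets $E_0,\dots,E_J$ such that $\mu(E_0)\le\kappa$ and $\Phi_\vep$ varies by at most $\kappa$ in norm on each of $E_1,\dots,E_J$. Put $I_{sj}=\1(a^{-1}V_{s+H}\in E_j)$, and define $\wt I_{sj}$ in the same way from $\wt V$. If $I_{0j}\neq\wt I_{0j}$, then $a^{-1}V_H$ is within distance $\zeta$ of $\partial E_j$, or it differs from $a^{-1}\wt V_H$ by more than $\zeta$. By \eqref{eq:finite} and the portmanteau theorem, letting $\zeta\downarrow0$, we get
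\begin{equation}\label{eq:indic}
N\,\P(I_{0j}\ne\wt I_{0j})\to0\,,\qquad N\,\E[\wt I_{0j}]\to\mu(E_j)\,.
\end{equation}

(3) \emph{Poisson approximation.} Apply Lemma~\ref{lem:agg} to $(\wt I_{sj})_{s\in\cI,\,j\le J}$. The neighborhood of $(s,j)$ consists of all $(s',j')$ with $|s-s'|\le2\log N+4\ell$. Then $b_1=O(\log^2N/N)$.

To bound $b_2$, fix $\beta\in(\alpha/2,\alpha)$ and take $R\ge2\ell$ from Lemma~\ref{lem:mom}(2) with $q=2$. Distinct indices with $|s-s'|\le2\ell$ contribute nothing, since the $E_j$ are disjoint and two anchors cannot be that close. Those with $2\ell<|s-s'|\le R$ contribute $o(1)$, by \eqref{eq:pair} and \eqref{eq:indic}. Since $|\wt V_s|\le\ov V_s$, the others contribute at most $cN(\log N)^2a^{-2\beta}\to0$.

Together with \eqref{eq:indic}, this shows that $(I_{sj})$ is within total variation distance $o(1)$ of the cell counts of a Poisson process $\Pi'$ on $\cI\times E$ which has intensity $N^{-1}\mu$ at each site. Couple the two so that the counts agree with probability $1-o(1)$. The expected number of points of $\Pi'$ is bounded, and there is a point in $\cI\times E_0$ with probability at most $c\kappa$. Since $\kappa$ is arbitrary, \eqref{eq:clusters} yields
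\begin{equation}\label{eq:cp}
d\Big(\hS^\vep,\ \sum_{((i,t),z)\in\Pi'}\tau_i\Phi_\vep(z)\Big)\to0\,.
\end{equation}

(4) \emph{Identification.} The sum in \eqref{eq:cp} is compound Poisson. Its L\'evy measure is the restriction to non-zero matrices of
\[
p^{-1}\sum_{i\in\bbz}\mu\big(z\in E:\tau_i\Phi_\vep(z)\in\cdot\big)\,.
\]
By Proposition~\ref{prop:tail}, $\mu^*$ gives the same contribution as the type $*$ gives to $\Xi_p^\vep$. The measure $\mu^\cA$ is a sum over translates of the arrays $yV^A$, $A\in\cA$. If $\Phi_\vep(yV^A)\ne0$, exactly one translate of $yV^A$ belongs to $E$, and its support lies in $H$. A translation in time does not change $\Phi_\vep$, and a translation of the rows is absorbed by the sum over $i$. So the sum in \eqref{eq:cp} has the law of $\Xi_p^\vep$.
\end{proof}

\subsection{The role of condition (A3)}
For $\alpha\in(2,4)$, Theorem 4.6 of \cite{JMRX} assumes that the mixing coefficients $\alpha_h$ of $(\sigma_{0t})$ satisfy $\sum_{h\ge k_n}\alpha_h=O(1/n)$ for some $k_n=o(a_n^4/n)$. Since $a_n^4/n=o(n)$ and $\alpha_h$ is non-increasing, this forces $\alpha_h=O(h^{-2})$. By the next proposition, (A3) holds in that setting.

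\begin{proposition}
Assume {\rm(A1)} with $\alpha>2$, let $Y$ be regularly varying, and suppose that $\alpha_h=O(h^{-2})$. Then \eqref{eq:left} holds with $\gamma=2$.
\end{proposition}

\begin{proof}
Let $k_h=\cov(\sigma_{00}^{1/4},\sigma_{0h}^{1/4})$. The covariance inequality for mixing sequences \cite[Section 1.2]{Dou} gives $|k_h|\le c\,\alpha_{|h|}^{3/4}(\E[\sigma^2])^{1/4}$, which is summable. For $b,b'\in[0,1/4]$ and an independent copy $\wt Y$ of $Y$,
\[
2\cov(Y^b,Y^{b'})=\E[(\wt Y^b-Y^b)(\wt Y^{b'}-Y^{b'})]\ge\P(\wt Y\ge1)\,\E[(1-\ex^{-b\eta_-})(1-\ex^{-b'\eta_-})]\,.
\]
Factorize the expectations in $k_h$ over the innovations, and use $\prod(1+x_u)\ge1+\sum x_u$ for $x_u\ge0$. This gives
\[
k_h\ge c\sum_u\cov\big(Y^{\psi_u/4},Y^{\psi_{u+(0,h)}/4}\big)\ge c\sum_u\E\big[(1\wedge\psi_u\eta_-)(1\wedge\psi_{u+(0,h)}\eta_-)\big]\,.
\]
The sum of the right-hand side over $h\in\bbz$ is $c\sum_k\E[D_k^2]$.
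\end{proof}

Condition (A3) cannot be dropped, because one very negative innovation can suppress the volatility over a long period. A similar mechanism produces the stable limits of Surgailis \cite{Sur}. In fact the theorem can fail even if both alternatives of (A3) hold with an exponent just below $\alpha/2$.

\begin{proposition}\label{prop:sharp}
Let $\alpha\in(2,4)$, $1\le\gamma<\alpha/2$ and $p=\lceil n^{\gamma-1}\rceil$. There is a model satisfying {\rm(A1)}, {\rm(A2)} and \eqref{eq:left} with this $\gamma$ for which $a^{-2}\|\bfS-\bfA_n\|_2$ is not tight for any deterministic matrices $\bfA_n$. In particular, the conclusion of Theorem~\ref{thm:main} fails.
\end{proposition}

\begin{proof}
Fix $\gamma_0\in(\gamma,\alpha/2)$. Let $\psi_{0l}=l^{-\gamma_0}$ for $l\ge1$, and let all other coefficients vanish. Let $Z$ be a symmetric sign, let $Y$ be regularly varying with index $\alpha$, and let $\P(\eta<-x)\sim1/x$. Then $D_0\le c\eta_-^{1/\gamma_0}$. This gives \eqref{eq:left} and the absolute convergence in \eqref{eq:model}. Condition (A1) follows from Lemma~\ref{lem:quoted}(2).

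Choose a site $(I,J)$ uniformly in $[1,p]\times[1,n/2]$. Replace $\eta_{IJ}$ by an independent variable with the law of $\eta$ given $\eta<-N$, and let $\bfS^*$ be the resulting sample covariance matrix. The law of the new field has density $K/\E[K]$ with respect to the old one, where $K$ counts the innovations below $-N$ in this rectangle. Since $K$ is binomial with $\E[K]\to1/2$, the densities are bounded in $L^2$. So tightness of $a^{-2}\|\bfS-\bfA_n\|_2$ would imply the same for $\bfS^*$, and hence $\|\bfS-\bfS^*\|_2=O_\P(a^2)$.

Put $L=\lfloor N^{1/\gamma_0}\rfloor=o(n)$. With probability tending to one, $\eta_{IJ}>-N/2$. On this event the replacement increases no volatility, and it multiplies $\sigma_{It}^2$ by at most $\ex^{-1}$ for $J<t\le J+L$. By stationarity and the ergodic theorem, $S_{II}-S_{II}^*\ge cL$ with probability tending to one. This is a contradiction, since $L/a^2\to\infty$. The last assertion follows from the tightness in Lemma~\ref{lem:smallXi}.
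\end{proof}

\section{Some applications: eigenvalues and eigenvectors}\label{sec:appl}
In this section we assume (A1)--(A3).

\subsection{Fixed dimension}

\begin{corollary}\label{cor:fixed}
Let $p$ be fixed. Along an admissible sequence $\hS\std\Xi_p$, and $\Xi_p$ has $p$ distinct eigenvalues a.s. Consequently, the variables $a^{-2}(\la_{(k)}-c_n)$, $1\le k\le p$, and the associated unit eigenvectors, taken up to sign, converge jointly in distribution to the ordered eigenvalues and the eigenvectors of $\Xi_p$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and the continuous mapping theorem, only simplicity needs a proof. Let $\mathcal E$ be the linear span of the support of the L\'evy measure of $\Xi_p$. The stable law of $\Xi_p$ is carried by a translate $\bfA+\mathcal E$. It has a density there, since its characteristic function is integrable on $\mathcal E$. The discriminant of the characteristic polynomial is a polynomial in the entries. So it suffices to find one matrix in $\bfA+\mathcal E$ with simple spectrum.

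Take a non-zero $Q$ in the support of its law. Let $\bfB_i\in\mathcal E$ be the matrix $\tau_k(QQ')$, with $k$ chosen so that the first non-zero row of $Q$ is moved to row $i$. Then $\bfB_i$ is non-negative definite, is supported by the indices $i,\dots,p$, and has a positive entry at $(i,i)$. Hence $\bfB_i+\dots+\bfB_p$ has rank $p-i+1$. By the minimax principle, the $(p-i+1)$th largest eigenvalue of $\bfA+\sum_{j=1}^pt^j\bfB_j$ is of exact order $t^i$ as $t\to\infty$. For large $t$ these eigenvalues are distinct.
\end{proof}

\subsection{Growing dimension}
Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$, and put $y_j=(\Gamma_j/w)^{-1/\alpha}$. Let $\Theta_j$ be iid clusters with first components $Q_j$, and let $L_j$ be iid uniform on $\{1,\dots,p\}$. The three sequences are independent. By \eqref{eq:norm}, $y_j\max_s|\Theta_{j,s}|\to0$ a.s. So the positive eigenvalues of all the matrices $y_j^2Q_jQ_j'$, $j\ge1$, can be listed as $\chi_{(1)}\ge\chi_{(2)}\ge\cdots$.

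Define $g_k(x)$ as in \eqref{eq:weights}, with $r_j(x)$ in place of $r_j$, and put
\[
\theta(x)=1+\sum_{A\in\cA}g_{|A|}(x)\,\E\Big[\|Q^A\|_2^\alpha-\sum_s|Q_s^A|^\alpha\Big]\,.
\]
If $\E[|X|^\alpha]=\infty$, put $\theta(x)=1$.

\begin{corollary}\label{cor:growing}
Let $p\to\infty$ with $p\le n$. Statements {\rm(1)} and {\rm(2)} hold along admissible sequences, and {\rm(3)} holds along every sequence.
\begin{enumerate}
\item There are $J_n\to\infty$ such that $d\big(\hS,\sum_{j\le J_n}y_j^2\tau_{L_j}(Q_jQ_j')\big)\to0$. For each $k$,
\[
a^{-2}(\la_{(1)}-c_n,\dots,\la_{(k)}-c_n)\std(\chi_{(1)},\dots,\chi_{(k)})\,.
\]
\item Suppose that the law of $Z$ has no atoms. Then the $\chi_{(k)}$ are distinct a.s. Fix $k$, let $y_j^2Q_jQ_j'$ be the matrix with eigenvalue $\chi_{(k)}$, and shift the corresponding unit eigenvector by $L_j$. Under the couplings from {\rm(1)}, this vector is, up to sign, within Euclidean distance $o_\P(1)$ of the unit eigenvector of $\bfS$ for $\la_{(k)}$.
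\item For $x>0$, $\ \P\big(\la_{(1)}-c_n\le x\,\theta(a)^{2/\alpha}a^2\big)\to\exp(-x^{-\alpha/2})$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The points of $\Pi$ with $1\le i\le p$ can be represented as $(L_j,y_j,\Theta_j)$. Fix $\vep$ and $J$. The other points of $\Pi$ contribute to $\Xi_p^\vep$ with probability $O(1/p)$. Consider the finitely many $j$ with $j\le J$ or $\Phi_\vep(y_j\Theta_j)\ne0$. With probability tending to one, their intervals $[L_j-\ell,L_j+\ell]$ are disjoint and lie in $[1,p]$. In that case
\[
\Big\|\Xi_p^\vep-\sum_{j\le J}y_j^2\tau_{L_j}(Q_jQ_j')\Big\|_2\le\sup_j\|\Phi_\vep(y_j\Theta_j)-y_j^2Q_jQ_j'\|_2+\sup_{j>J}y_j^2\|Q_j\|_2^2\,.
\]
The right-hand side does not depend on $p$. It tends to zero a.s.\ as $\vep\downarrow0$ and $J\to\infty$, because the $j$th term of the first supremum tends to zero with $\vep$ and is at most $y_j^2\|Q_j\|_F^2$. Also $p^{-1}e_\vep\to0$ for fixed $\vep$. Lemma~\ref{lem:smallXi} and Theorem~\ref{thm:main} now give the first assertion if $J_n\to\infty$ slowly enough. We may assume that $J_n^2=o(p)$. Then, with probability tending to one, the $J_n$ blocks are disjoint and lie within $[1,p]$. Weyl's inequality gives the second assertion.

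(2) The $y_j$ have joint densities and are independent of the $Q_j$, so different blocks have no positive eigenvalue in common. Given the type $A\in\cA$ and the volatilities, the entries of $Q$ on $C(A)$ are independent and have no atoms. Let $\varrho$ be the largest number of sites of $C(A)$ in pairwise distinct rows and columns. Every matrix supported by $C(A)$ has rank at most $\varrho$. So the characteristic polynomial of $QQ'$ is a power of the variable times a monic polynomial of degree $\varrho$.

The discriminant and the constant term of the latter are polynomials in the entries of $Q$. They are not identically zero, as we see by putting distinct positive values on $\varrho$ such sites and zeros elsewhere. Hence $QQ'$ has exactly $\varrho$ positive eigenvalues a.s., and they are distinct. The claim follows from (1) and the perturbation bound for the eigenvector of an isolated eigenvalue \cite[Section VII.3]{Bha}.

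(3) Along an admissible sequence, $\theta(a)\to\theta=w\E[\|Q\|_2^\alpha]$, and $\theta\ge1/m$ by \eqref{eq:norm}. Moreover $\P(\chi_{(1)}\le x)=\exp(-\theta x^{-\alpha/2})$. So the assertion holds along admissible sequences, and therefore along all sequences.
\end{proof}

\begin{example}
In Example~\ref{ex:conv} with $b=0$ we find
\[
\theta=\frac{\E[\|(X_s\1(s\in\Lambda))\|_2^\alpha]}{m\,\E[|X|^\alpha]}\,.
\]
Suppose that $\Lambda$ consists of $m$ consecutive sites in one column, as in the simulations of \cite{JMRX}, and that $Z$ has no atoms. Then each block has rank one, so the limiting eigenvalues form a Poisson process. Each leading eigenvector is asymptotically spread over exactly $m$ consecutive coordinates. If instead $\Lambda$ contains two sites in different rows and columns, each block contributes at least two eigenvalues.
\end{example}

\subsection{When do the eigenvalues converge?}
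We return to Case (2) of \cite{JMRX} and let $n$ run through all large integers.

\begin{theorem}\label{thm:iff}
Let $Y$ be regularly varying with index $\alpha$, and let $\E[|Z|^\beta]<\infty$ for some $\beta>\alpha$.
\begin{enumerate}
\item For fixed $p$, the vector $a^{-2}(\la_{(k)}-c_n)_{k\le p}$ converges in distribution if and only if $M=\infty$, or $\eta$ is convolution equivalent, or the row indices of any two distinct points of $\Lambda$ differ by at least $p$.
\item Let $p\to\infty$, $p_{n+1}=O(p_n)$ and $\alpha\ne2$. The vectors $a^{-2}(\la_{(j)}-c_n)_{j\le k}$ converge in distribution for all $k$ if and only if $M=\infty$, or $\eta$ is convolution equivalent, or $m=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
There are regularly varying $Y$ with $M<\infty$ for which $\eta$ is not convolution equivalent; see \cite[Remark 4.1]{JMRX} and the reference given there. For these, Theorem~\ref{thm:main} gives the subsequential limits, and Corollary~\ref{cor:growing}(3) still applies.
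\end{remark}

\begin{proof}
If $M=\infty$, $m=1$ or $\eta$ is convolution equivalent, the full sequence is admissible by Examples~\ref{ex:diag} and \ref{ex:conv}. Under the last condition in part (1), each cluster has at most one site in the rows $1,\dots,p$. Then $\Xi_p^\vep$ is diagonal with independent entries, whose law does not depend on the weights by \eqref{eq:norm}. By Lemma~\ref{lem:smallXi} the same holds for $\Xi_p$. This proves sufficiency. For necessity, assume that all three conditions fail. In particular $M<\infty$ and $m\ge2$.

\emph{Step 1: two sets of weights.} By Lemma~\ref{lem:quoted}(2), $\E[|X|^\alpha]<\infty$ and $r_m(x)\to r_m=M^m/\E[|X|^\alpha]$. The functions $r_j(x)$ are slowly varying, and $a_{(n+1)p_{n+1}}=O(a_{np_n})$. So each limit point of $(r_j(x))_{j\le m}$ as $x\to\infty$ is attained along an admissible sequence. For such a limit point define $g_1,\dots,g_m$ by \eqref{eq:weights} and put
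\[
\pi_k=\binom mk\,g_k\,M^{-k}\,\E[|X|^\alpha]\,,\qquad1\le k\le m\,.
\]
By Lemma~\ref{lem:prod} and \eqref{eq:inversion}, $(\pi_k)$ is a probability vector. Since $\pi_1=mM^{m-1}r_1/r_m$, Lemma~\ref{lem:liminf} provides a limit point with $\pi_1=1$. If all limit points had $\pi_1=1$, they would all satisfy $r_1>0$ and $g_2=r_2-2Mr_1=0$. Then $\ov F_2\sim2M\ov F_1$, which we have excluded. So there is also a limit point with $\pi_1<1$. We show that these two give different limit laws.

\emph{Step 2: fixed $p$ and $\alpha\ne2$.} The L\'evy measure of $\tr\Xi_p$ is $T\nu_{\alpha/2}$, where
\[
T=p^{-1}w\sum_{i\in\bbz}\E\big[(\tr\tau_i(QQ'))^{\alpha/2}\big]\,.
\]
For $1\le i\le p$, list the points of $(i,0)-\Lambda$ in uniformly random order, independently of the field. Let $A_{ik}$ consist of the first $k$ of them, and put
\[
W_{ik}=\sum_{s\in C(A_{ik})\cap([1,p]\times\bbz)}X_s^2\,.
\]
We claim that
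\begin{equation}\label{eq:T}
T=\frac1{p\,\E[|X|^\alpha]}\sum_{k=1}^m\pi_k\sum_{i=1}^p\E\big[X_{i0}^2\,W_{ik}^{\alpha/2-1}\big]\,,
\end{equation}
where the integrand is $0$ if $X_{i0}=0$. To see this, write $(\sum_sq_s)^{\alpha/2}=\sum_sq_s(\sum_rq_r)^{\alpha/2-1}$ and translate each site $s$ to time $0$. By independence, $\E[\phi(Q^A)]=M^{-|A|}\E[\phi(Y_AQ^A)]$ if $\phi\ge0$ is homogeneous of degree $\alpha$. This yields the terms of \eqref{eq:T} with $|C(A_{ik})|\ge2$. Since $\sum_k\pi_k=1$, the terms with $|C(A_{ik})|=1$ add up to $w_*$. This proves the claim.

Clearly $W_{i1}\ge W_{i2}\ge\dots\ge W_{im}$. By assumption there are $i\le p$ and a site $s\ne(i,0)$ in the rows $1,\dots,p$ with $s-(i,0)\in\Lambda-\Lambda$. With positive probability, the first listed point lies in $s-\Lambda$, the second does not, and $X_{i0}X_s\ne0$. On this event $W_{i1}>W_{i2}$. So the inner sum in \eqref{eq:T} for $k=1$ is strictly larger than all the others if $\alpha>2$, and strictly smaller if $\alpha<2$. The two limit points thus give different values of $T$, and hence different laws for the sum of the eigenvalues.

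\emph{Step 3: fixed $p$ and $\alpha=2$.} Now $T=1$, and we compare the shifts. In the trace of \eqref{eq:Xi}, a point contributes $y^2q$ with $q=\sum_sq_s$, where the $q_s$ are the values $Q_s^2$ which fall into the rows $1,\dots,p$. It is compensated by $\sum_s(y^2q_s\wedge1)$. Compensation by $y^2q\wedge1$ would give a law which does not depend on the weights. We have
\[
\int_0^\infty\Big(\sum_s(y^2q_s\wedge1)-y^2q\wedge1\Big)\,\nu_2(dy)=\sum_sq_s\log(q/q_s)\,.
\]
So $\tr\Xi_p+T'$ has a fixed law, where $T'$ is the right-hand side of \eqref{eq:T} with $\log(W_{ik}/X_{i0}^2)$ in place of $W_{ik}^{\alpha/2-1}$. It is finite because $\log x\le x$. The strict monotonicity from Step 2 shows that $T'$ differs for the two limit points.

\emph{Step 4: growing $p$.} The points $\chi_{(k)}$ form a Poisson cluster process on $(0,\infty)$. Its law determines the intensity measure of its non-empty clusters, by uniqueness of the KLM measure of an infinitely divisible point process \cite[Section 10.2]{DV}. The clusters whose points have sum greater than $1$ have intensity $w\E[\|Q\|_F^\alpha]$. This number is given by \eqref{eq:T} with $p=1$ and with the sum in $W_{1k}$ taken over all of $C(A_{1k})$. Since $m\ge2$, the argument of Step 2 applies again.
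\end{proof}

\appendix

\section{Some inequalities}\label{app:A}
Let $\xi_t$ be martingale differences and $1<\gamma\le2$, or let $\xi_t$ be arbitrary and $0<\gamma\le1$. Then
\begin{equation}\label{eq:vbe}
\E\Big[\Big|\sum_t\xi_t\Big|^\gamma\Big]\le2\sum_t\E[|\xi_t|^\gamma]\,;
\end{equation}
see von Bahr and Esseen \cite{vBE}. Let $G$ be a bounded function of a sequence of independent variables, and let $G^{(j)}$ arise by resampling the $j$th of them. The $j$th increment of the Doob martingale of $G$ is a conditional expectation of $G-G^{(j)}$. So \eqref{eq:vbe} and Jensen's inequality give the following version of the Efron--Stein inequality:
\begin{equation}\label{eq:es}
\E\big[|G-\E[G]|^\gamma\big]\le2\sum_j\E\big[|G-G^{(j)}|^\gamma\big]\,,\qquad1<\gamma\le2\,.
\end{equation}
For vectors $x_t\in\bbr^p$ and independent symmetric signs $\epsilon_t$, Rudelson's inequality \cite{Rud}, \cite[Theorem 1]{Oli} states that
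\begin{equation}\label{eq:rudelson}
\E\Big[\Big\|\sum_t\epsilon_tx_tx_t'\Big\|_2\Big]\le c\sqrt{\log(2p)}\ \max_t\|x_t\|_2\ \Big\|\sum_tx_tx_t'\Big\|_2^{1/2}
\end{equation}
with a universal constant $c$.

\begin{lemma}[{Arratia et al.\ \cite[Theorem 2]{AGG}}]\label{lem:agg}
Let $(I_k)$ be a finite family of indicators. Suppose that each $k$ has a neighborhood $B_k\ni k$ such that $I_k$ is independent of $(I_l)_{l\notin B_k}$. Put
\[
b_1=\sum_k\sum_{l\in B_k}\E[I_k]\E[I_l]\,,\qquad b_2=\sum_k\sum_{l\in B_k\setminus\{k\}}\E[I_kI_l]\,.
\]
Then the total variation distance between $(I_k)$ and a family of independent Poisson variables with the same means is at most $4(b_1+b_2)$.
\end{lemma}

\section{Products of regularly varying random variables}\label{app:B}

\begin{lemma}\label{lem:quoted}
Let $W_1,W_2,\ldots$ be independent and non-negative.
\begin{enumerate}
\item {\rm(\cite{EG})} If $W_1$ and $W_2$ are regularly varying with index $\alpha$, so is $W_1W_2$.
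\item {\rm(\cite{Bre})} If $W_1$ is regularly varying with index $\alpha$ and $\E[W_2^\beta]<\infty$ for some $\beta>\alpha$, then $\P(W_1W_2>x)/\P(W_1>x)\to\E[W_2^\alpha]$.
\item {\rm(\cite{Cli,Pak})} If $\eta$ is convolution equivalent and $\P(W_i>x)/\ov F_1(x)\to b_i<\infty$ for $i=1,2$, then $\P(W_1W_2>x)/\ov F_1(x)\to b_1\E[W_2^\alpha]+b_2\E[W_1^\alpha]$.
\item {\rm(\cite{DFK})} If the $W_i$ are iid with $\E[\ex^{tW_1}]=\infty$ for all $t>0$, then
\[
\liminf_{x\to\infty}\P(W_1+\dots+W_m>x)/\P(W_1>x)=m\,.
\]
\end{enumerate}
\end{lemma}

The next lemma identifies the factors which are responsible for a large product. It does not require convolution equivalence; compare Appendix B of \cite{JMRX}.

\begin{lemma}\label{lem:prod}
Let $B$ be a finite set and $M<\infty$, and suppose that \eqref{eq:rj} holds for $1\le j\le|B|$. Define $g_k$ by \eqref{eq:weights}. Then $g_k\ge0$ for $k\le|B|$. For each $\delta>0$, the measures $N\,\P((Y_B/a,(Y_v)_{v\in B})\in\cdot)$ converge weakly on $(\delta,\infty)\times[0,\infty]^B$ to
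\[
\sum_{\emptyset\ne A\subset B}g_{|A|}\int_0^\infty\P\big((yY_{B\setminus A},(Y_v^A)_{v\in B})\in\cdot\big)\,\nu_\alpha(dy)\,,
\]
where $Y_v^A=\infty$ for $v\in A$ and $Y_v^A=Y_v$ otherwise.
\end{lemma}

\begin{proof}
Put $r_0=0$. Binomial inversion of \eqref{eq:weights} gives
\begin{equation}\label{eq:inversion}
r_j=\sum_{k=1}^j\binom jkM^{j-k}g_k\,.
\end{equation}
For $D\subset B$, let $\phi$ be a continuous function of the coordinates in $B\setminus D$ with compact support in $[0,\infty)^{B\setminus D}$; for $D=B$, let $\phi$ be a constant. By the Stone--Weierstrass theorem these functions span a dense subspace of $C([0,\infty]^B)$. Conditioning on $(Y_v)_{v\in B\setminus D}$ and using bounded convergence, we get
\[
N\,\E\big[\1(Y_B>ay)\,\phi((Y_v))\big]\to r_{|D|}\,y^{-\alpha}\,\E\big[Y_{B\setminus D}^\alpha\,\phi((Y_v))\big]\,,\qquad y>0\,.
\]
Now integrate the same test function against the asserted limit, regarded as a signed measure. Only the sets $A\subset D$ contribute. We obtain the same expression with $\sum_{\emptyset\neq A\subset D}g_{|A|}M^{|D|-|A|}$ in place of $r_{|D|}$, and the two agree by \eqref{eq:inversion}.

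The total masses on $\{Y_B>ay\}$ are bounded. So the convergence extends to all $\phi\in C([0,\infty]^B)$, for every $y>0$. Discretizing the first coordinate gives weak convergence. In particular, the limit is a positive measure. Its components are carried by disjoint sets, so $g_k\ge0$.
\end{proof}

The last lemma is a version for real-valued $\eta$ of a lower limit theorem in \cite{DFK}. We use the exponential change of measure from that paper.

\begin{lemma}\label{lem:liminf}
If $Y$ is regularly varying with index $\alpha$ and $M<\infty$, then
\[
\liminf_{x\to\infty}\ov F_m(x)/\ov F_1(x)\le mM^{m-1}\,.
\]
\end{lemma}

\begin{proof}
Let $\xi_i$ be iid with law $M^{-1}\ex^{\alpha z}\P(\eta\in dz)$. Integration by parts gives
\[
M^j\,\P(\xi_1+\dots+\xi_j>\log x)=x^\alpha\ov F_j(x)+\int_x^\infty\alpha z^{\alpha-1}\ov F_j(z)\,dz\,.
\]
Suppose that $\ov F_m(x)\ge b\ov F_1(x)$ for large $x$. Then $\P(\sum_{i\le m}(\xi_i)_+>z)\ge bM^{1-m}\P(\xi_1>z)$ for large $z$. The variable $(\xi_1)_+$ has no finite exponential moment, so Lemma~\ref{lem:quoted}(4) gives $bM^{1-m}\le m$.
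\end{proof}

\end{document}
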